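# The Γ-closure of convex non-local functionals and a nonlinear Beurling–Deny formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Γ-limits of sums of a convex double integral and a convex gradient integral, both for $p$-th powers and for general convex integrands. They are exactly the lower semicontinuous functionals with a Markov property in several variables. In dimension $d\ge3$ each of them is already a limit of local energies, which extends the closure theorem of Camar-Eddine and Seppecher to nonlinear media. For $p$-th powers we obtain a Beurling–Deny formula with hidden variables. For $p\neq2$ the number of variables in the Markov property cannot be bounded.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be nonempty, bounded and open, and let $1<p<\infty$. Functionals are extended by $+\infty$ to $L^p(\Omega)$, and Γ-limits are taken in the norm topology of $L^p(\Omega)$. Mosco convergence means that the liminf inequality also holds along weakly convergent sequences. We write lsc for lower semicontinuous.

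Braides and Dal Maso [5] ask for a characterization of the limits of functionals of the type
$$H(u)=\int_{\Omega\times\Omega}f\big(x,y,u(x)-u(y)\big)\,d\mu+\int_\Omega g(x,\nabla u)\,dx,\qquad u\in W^{1,p}_0(\Omega).\tag{1}$$
Here $u$ is taken quasi-continuous, and the marginals of $\mu$ do not charge sets of zero $p$-capacity. We treat two cases in parallel. Call $\psi:\mathbb R^r\to[0,\infty)$ *admissible*

* in the **power case**, if $\psi=c|\cdot|^p$ with $c\ge0$;
* in the **convex case**, if $\psi$ is convex and $\psi(0)=0$.

Integrands are always Borel, and admissible in their last variable.

### Previous results

The quadratic case is understood. Limits are Dirichlet forms (Mosco [15]), and regular Dirichlet forms are described by the Beurling–Deny formula. Conversely, Camar-Eddine and Seppecher [6] proved that for $d\geq3$ the Dirichlet forms are the Mosco closure of the functionals $\int b(x)|\nabla u|^2dx$.

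For non-quadratic energies, stability of the class (1) was proved under additional assumptions in [4]. It fails in general: by [5], for $p\le d$ the term $\min_t\int_\Omega|u-t|^p dx$ can appear in the limit, and for $p\ne2$ it is not a double integral.

Some necessary conditions are known. Cipriani and Grillo [7] introduced nonlinear Dirichlet forms, which are stable under Γ-convergence. Kajino and Shimizu [11] introduced the stronger *generalized $p$-contraction property* and verified it for many $p$-energies. To my knowledge, no description of the closure was known outside the quadratic case.

### New results

Let $\mathcal A$ be the following set of real rectangular matrices:

* in the power case, those with $\|A\|_{\ell^p\to\ell^p}\le1$;
* in the convex case, those with nonnegative entries and all row and column sums at most $1$.

A *contraction* is a Lipschitz map $T:\mathbb R^m\to\mathbb R^{m'}$ with $T(0)=0$ whose Jacobian lies in $\mathcal A$ almost everywhere. A functional $F$ with values in $[0,\infty]$ is **Markovian** if $F(0)=0$ and
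$$\sum_{j=1}^{m'}F\big(T_j(u_1,\dots,u_m)\big)\le\sum_{i=1}^mF(u_i)\tag{2}$$
for all $m,m'$, all contractions $T$ and all $u_1,\dots,u_m$. In the power case, (2) is the condition of [11] with both exponents equal to $p$.

**Theorem 1 (the closure).** In each of the two cases, the following are equivalent for $F:L^p(\Omega)\to[0,\infty]$.

* **(a)** $F$ is a Γ-limit of functionals (1).
* **(b)** $F$ is lsc and Markovian.
* **(c)** $F$ is a Mosco limit of functionals
$$\iint f_k\big(x,y,u(x)-u(y)\big)\,dx\,dy+\int f^0_k(x,u)\,dx,\qquad u\in L^p(\Omega).$$
* **(d)** $F$ is a Mosco limit of functionals
$$\iint a_k(x,y)|u(x)-u(y)|^p\,dx\,dy+\int g_k(x,\nabla u)\,dx,\qquad u\in W_0^{1,p}(\Omega),$$
with $0\le a_k\in L^\infty$ and $c_k|\xi|^p\le g_k(x,\xi)\le C_k(1+|\xi|^p)$, where $c_k>0$.

If $d\ge3$ and $\Omega$ is connected, one can take $a_k=0$ in (d). If $F$ is invariant under adding constants, one can take $f_k^0=0$ in (c), and also replace $W^{1,p}_0$ by $W^{1,p}$ in (d).

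In particular, for $d\ge3$ the theorem identifies all effective energies of isotropic power-law conductors $\int b_k(x)|\nabla u|^pdx$ of arbitrary contrast.

Next, integral representation is restored by adding hidden variables. Let $X=[-1,1]^{\mathbb N}$. Let $\mathcal C$ be the space of $C^1$ functions on $X$ that depend on finitely many coordinates and vanish at $0$.

**Theorem 2 (nonlinear Beurling–Deny formula).** In the power case, $F$ is lsc and Markovian if and only if there are a measurable map $\iota:\Omega\to X$ and positive Borel measures $\mu,\sigma$ on $X\times X$, with $\sigma$ finite, such that
$$F(u)=\inf\Big\{\liminf_k\mathcal E(w_k):\ w_k\in\mathcal C,\ w_k\circ\iota\to u\text{ in }L^p(\Omega)\Big\},\tag{3}$$
where
$$\mathcal E(w)=\int|w(a)-w(b)|^p\,d\mu(a,b)+\int|\nabla w(b)\cdot\theta|^p\,d\sigma(b,\theta).$$

The third theorem concerns the setting of [5], in which the gradient term is fixed. Put $D(u)=\int_\Omega|\nabla u|^pdx$ on $W^{1,p}_0(\Omega)$, and $J_a(u)=\iint a|u(x)-u(y)|^pdx\,dy$ for $0\le a\in L^1(\Omega\times\Omega)$. For the functionals $D+J_{a_k}$, Γ-convergence in $L^p$ and in the weak topology of $W_0^{1,p}$ agree.

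**Theorem 3 (fixed gradient term).** Consider the power case.

* **(a)** Let $p\le d$, and let $G:W^{1,p}_0(\Omega)\to[0,\infty]$ be Markovian and lsc for the $W^{1,p}_0$ norm. Then $D+G$ is a Γ-limit of functionals $D+J_{a_k}$.
* **(b)** Let $D+J_{a_k}$ Γ-converge to $F$, and suppose that for some $M>0$
$$F(u)\le D(u)+M\|u\|_\infty^p\qquad\text{for all }u\in W_0^{1,p}(\Omega).\tag{4}$$
Then $F=D+G$ with $G$ Markovian and lsc for the $W^{1,p}_0$ norm.

Thus for $p\le d$ the limits satisfying (4) are completely characterized. Condition (4) holds whenever $(a_k)$ is bounded in $L^1$, as assumed in [5]. The kernels constructed in (a) need not be bounded in $L^1$.

Finally, the familiar weaker Markov properties do not describe the closure.

**Theorem 4 (sharpness).**

* **(a)** In the power case with $p\ne2$, for every $m$ there is a convex, $p$-homogeneous, lsc functional that satisfies (2) for all contractions with at most $m$ inputs, but is not a Γ-limit of functionals (1).
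* **(b)** There is a continuous convex $F\ge0$ on $L^p(\Omega)$, with $F(0)=0$, that satisfies the inequalities defining nonlinear Dirichlet forms in [7], but is not a Γ-limit of functionals (1) even in the convex case.

For $p=2$, by contrast, two inputs already give the parallelogram law and the truncation property.

**Sources of ideas.** The duality in Section 3 is a real-variable counterpart of the link between expressibility and fractional polymorphisms on finite domains [8, 20]. Related arguments for minimal cuts appear in [1]. The plan of discretizing and then realizing the discrete energy by thin conductors follows [6]. Theorem 4(b) adapts the non-expressibility phenomenon of [20], in the form of Ingleton's inequality [10].

## 2. Contractions

Let $\Phi$ be the cone of admissible functions on $\mathbb R$ that are $O(1+|t|^p)$. Let $\Psi_r(t)=(-r)\vee t\wedge r$, which is a contraction in both cases.

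**Lemma 2.1.**

1. If $A\in\mathcal A$, $\xi_i\in\mathbb R^r$ and $\psi$ is admissible, then $\sum_j\psi(\sum_iA_{ji}\xi_i)\le\sum_i\psi(\xi_i)$.
2. Every contraction $T$ is a uniform limit of smooth contractions. For all $a,b$ there is $A\in\mathcal A$ with $T(a)-T(b)=A(a-b)$. If $\mathbf u\in W^{1,p}(\Omega)^m$, then $\nabla T_j(\mathbf u)=\sum_iA_{ji}(x)\nabla u_i$ with $A(x)\in\mathcal A$ a.e.
3. A map $T$ with $T(0)=0$ is a contraction if and only if
$$\sum_j\phi\big(T_j(a)-T_j(b)\big)\le\sum_i\phi(a_i-b_i)\qquad\text{for all }a,b\text{ and all }\phi\in\Phi.\tag{5}$$

*Proof.* 1. In the convex case $\psi(\sum_iA_{ji}\xi_i)\le\sum_iA_{ji}\psi(\xi_i)$, and we sum over $j$. In the power case, use $|\xi|^p=c\int_{S^{r-1}}|\xi\cdot\theta|^pd\theta$.

2. The matrices of $\mathcal A$ of a given size form a compact convex set. Hence the mollifications $T^\epsilon=T*\varrho_\epsilon-(T*\varrho_\epsilon)(0)$ are contractions, and they converge uniformly to $T$. The second assertion follows by integrating $(T^\epsilon)'$ along a segment and letting $\epsilon\to0$. For the third, take a weak\* limit in $L^\infty$ of $(T^\epsilon)'(\mathbf u)$.

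3. Necessity follows from 1 and 2, and sufficiency is clear in the power case. In the convex case, $\phi=|\cdot|$ shows that $T$ is Lipschitz. Let $A$ be its Jacobian at a point of differentiability. Applying (5) to $\phi(\cdot/s)$ and letting $s\downarrow0$ gives $\sum_j\phi((Az)_j)\le\sum_i\phi(z_i)$ for all $z$. Take $\phi=t^-$ and $\phi=t^+$ with $z$ a basis vector, and $\phi=(t-1)^+$ with $z=(1,\dots,1)$. This gives $A\in\mathcal A$. ∎

By the lemma, all the integral functionals in Theorem 1 are Markovian. Inequality (2) passes to Γ-limits: apply $T$ to recovery sequences for $u_1,\dots,u_m$. Hence (a)⇒(b) and (c)⇒(b). Since (d)⇒(a) is trivial, it remains to construct the approximations from (b).

## 3. Synthesis of nonlinear networks

A *network* $N$ with $n$ terminals consists of a finite set $V\supset\{0,1,\dots,n\}$ and finitely many oriented edges $e=(e^+,e^-)$, each with a law $\phi_e\in\Phi$. Multiple edges are allowed. The vertex $0$ is the *ground*. Put
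$$\mathcal E_N(w)=\sum_e\phi_e\big(w(e^+)-w(e^-)\big),$$
$$E_N(z)=\min\{\mathcal E_N(w):w(0)=0,\ w(i)=z_i\text{ for }1\le i\le n\}.$$
Truncation does not increase $\mathcal E_N$. So the minimum is attained at some $w$ with $|w|_\infty\le|z|_\infty$, which we call an *optimal potential*. Each $E_N$ is finite, convex and Markovian. These functions form a convex cone, because networks can be glued along their terminals and ground.

**Theorem 3.1.** A continuous function $E:\mathbb R^n\to[0,\infty)$ is Markovian if and only if it is a locally uniform limit of functions $E_N$. If moreover $n\ge2$ and $E$ is invariant under adding constants, the ground can be taken isolated.

*Proof.* Limits of functions $E_N$ are clearly Markovian. Conversely, let $E$ be Markovian. Fix $z^1,\dots,z^m\in\mathbb R^n$ with $z^1=(1,2,\dots,n)$. We claim that $(E(z^i))_{i\le m}$ lies in the closure of the convex cone of all vectors $(E_N(z^i))_{i\le m}$.

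If not, there is $\gamma\in\mathbb R^m$ with $\sum\gamma_iE_N(z^i)\ge0>\sum\gamma_iE(z^i)$ for all $N$. Both inequalities survive a small increase of the $\gamma_i$. So we may take $\gamma$ rational, and then $\gamma_i=\alpha_i-\beta_i$ with positive integers $\alpha_i,\beta_i$. Thus
$$\sum_j\beta_jE_N(z^j)\le\sum_i\alpha_iE_N(z^i)\ \text{ for all }N,\qquad \sum_j\beta_jE(z^j)>\sum_i\alpha_iE(z^i).\tag{6}$$

The points $x_0=0$ and $x_s=(z^1_s,\dots,z^m_s)$, $1\le s\le n$, of $\mathbb R^m$ are distinct. Let $R=\max_i|z^i|_\infty$, and let $\mathcal T$ be the set of all maps $T:\mathbb R^m\to[-R,R]^m$ that fix $x_0,\dots,x_n$. This set is convex, and compact for pointwise convergence. For $\tau=(a,b,\phi)\in\mathbb R^m\times\mathbb R^m\times\Phi$, the function
$$\Delta_\tau(T)=\sum_j\beta_j\phi\big(T_j(a)-T_j(b)\big)-\sum_i\alpha_i\phi(a_i-b_i)$$
is convex and continuous on $\mathcal T$.

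Take finitely many triples $\tau_e=(a^e,b^e,\phi_e)$ and weights $c_e\ge0$. Form the network $N$ with vertex set $\{x_s\}\cup\{a^e,b^e\}\subset\mathbb R^m$, ground $x_0$, terminals $x_1,\dots,x_n$, and edges $(a^e,b^e)$ with laws $c_e\phi_e$. The $i$-th coordinate function is a competitor for $E_N(z^i)$. Let $T_j$ be an optimal potential for $z^j$, extended by zero to $\mathbb R^m$. Then $T\in\mathcal T$, and
$$\sum_ec_e\Delta_{\tau_e}(T)\le\sum_j\beta_jE_N(z^j)-\sum_i\alpha_iE_N(z^i)\le0.$$
The minimax theorem, applied on the product of $\mathcal T$ and the simplex of weights, gives $\min_{T}\max_e\Delta_{\tau_e}(T)\le0$. By compactness, a single $T\in\mathcal T$ satisfies $\Delta_\tau(T)\le0$ for all $\tau$.

Define $\widetilde T:\mathbb R^{\sum\alpha_i}\to\mathbb R^{\sum\beta_j}$ as follows. Average the input over blocks of lengths $\alpha_1,\dots,\alpha_m$, apply $T$, and repeat the $j$-th output $\beta_j$ times. By Jensen's inequality $\widetilde T$ satisfies (5), so it is a contraction. It sends the list containing each $z^i$ exactly $\alpha_i$ times to the list containing each $z^j$ exactly $\beta_j$ times. Then (2) contradicts (6), which proves the claim.

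Applying the claim to initial segments of a dense sequence, we obtain networks with $E_{N_k}\to E$ on a dense set. Finite convex functions on $\mathbb R^n$ that converge to finite limits on a dense set converge locally uniformly. The limit is $E$, by continuity.

For the last assertion, approximate $E(\cdot,0)$ on $\mathbb R^{n-1}$. Then rename the ground as terminal $n$ and add an isolated ground. ∎

## 4. Proof of Theorem 1

### Discretization

For small $h>0$, take the closed cubes of the lattice $h\mathbb Z^d$ contained in $\Omega$, and shrink each about its centre by the factor $1-h$. This gives a *grid* of pairwise disjoint cubes $Q_1,\dots,Q_n$. The set $Z=\Omega\setminus\bigcup Q_i$ is open and nonempty, and $|Z|\to0$ as $h\to0$.

Split $Z$ into measurable sets $Z_1,\dots,Z_n$ of equal measure and put $C_i=Q_i\cup Z_i$. Writing $\operatorname{av}$ for a mean value, define
$$Pu=(\operatorname{av}_{Q_i}u)_{i\le n},\qquad Iz=\sum_iz_i1_{C_i},\qquad\Pi=IP.$$
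The operator $\Pi'u=\sum_i(Pu)_i1_{Q_i}$ is symmetric and tends strongly to the identity in $L^p$ and in $L^{p'}$. Also $\|\Pi-\Pi'\|^p\le|Z|/|\Omega\setminus Z|$. Hence, as $h\to0$,
$$\Pi u\to u,\qquad\text{and}\qquad u_h\rightharpoonup u\ \Longrightarrow\ \Pi u_h\rightharpoonup u\quad\text{in }L^p.\tag{7}$$

**Proposition 4.1.** Let $F$ be lsc and Markovian on $L^p(\Omega)$, and let $y_1,y_2,\ldots\in L^p(\Omega)$. There are grids with $h_k\to0$ and networks $N_k$ with the following properties.

1. If $I_kz^k\rightharpoonup u$, then $\liminf E_{N_k}(z^k)\ge F(u)$. The same holds along subsequences.
2. For each $l$, we have $k\|\Pi_ky_l-y_l\|_p^p\to0$ and $\limsup_kE_{N_k}(P_ky_l)\le F(y_l)$.

If $F$ is invariant under adding constants, the grounds can be taken isolated.

*Proof.* The contraction $(a,b)\mapsto(\frac{a+b}2,\frac{a+b}2)$ and lower semicontinuity show that $F$ is convex. Let
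$$F^k(u)=\inf_v\{F(v)+k\|u-v\|_p^p\}.\tag{8}$$
These functionals are finite, convex and continuous, hence weakly lsc, and they increase to $F$. They are Markovian: apply $T$ to almost optimal $v_1,\dots,v_m$ and use (5) with $\phi=|t|^p$.

Choose $h_k<1/k$ with $k\|\Pi_ky_l-y_l\|_p^p\le1/k$ for $l\le k$. Since the $C_i$ partition $\Omega$, the function $F^k\circ I_k$ is Markovian. It is invariant under adding constants if $F$ is. Theorem 3.1 gives $N_k$ with
$$|E_{N_k}(z)-F^k(I_kz)|\le1/k\qquad\text{whenever }\|I_kz\|_p\le k.$$
In 1, the liminf is therefore at least $F^j(u)$ for every $j$. Property 2 follows from $F^k(\Pi_ky_l)\le F(y_l)+k\|\Pi_ky_l-y_l\|_p^p$. ∎

### Realizing a network

**Lemma 4.2.** Fix a grid $Q_1,\dots,Q_n$, a network $N$ with $n$ terminals, and $L,\varepsilon>0$. There is a functional $H$ of type (c), and also one of type (d), such that:

* **(R1)** $H(u)\ge E_N(Pu)-\varepsilon$ whenever $\|u\|_p\le L$.
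* **(R2)** If $|z|_\infty\le L$, there is $u$ with $u=z_i$ on $Q_i$, $\|u\|_\infty\le|z|_\infty$ and $H(u)\le E_N(z)+\varepsilon$.

If $d\ge3$ and $\Omega$ is connected, the functional of type (d) can be taken purely local. If the ground is isolated, one can omit $f^0$ in (c) and use $W^{1,p}$ in (d).

*Proof.* Discard loops. For the vertices $v\notin\{1,\dots,n\}$, choose pairwise disjoint closed cubes $Q_v\subset Z$.

*Type (c).* Let $\hat u=u1_{\Omega\setminus Q_0}$ and
$$H(u)=\sum_e\operatorname{av}_{(x,y)\in Q_{e^+}\times Q_{e^-}}\phi_e\big(\hat u(x)-\hat u(y)\big).$$
The edges at the ground give the term $f^0$. Jensen's inequality gives (R1). For (R2), take $u=\sum_vw(v)1_{Q_v}$ with $w$ an optimal potential.

*Type (d): resistors.* For each edge choose a translate $B_e\subset\Omega$ of $[-\ell,2\ell]\times[0,\ell]^{d-1}$, so that all the boxes $B_e$ and $Q_v$ are pairwise disjoint. Divide $B_e$ along the first axis into three consecutive closed cubes $B_e^-,M_e,B_e^+$. Put
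$$g_e(\xi)=\ell^{-d}\phi_e(\ell|\xi|)\ \text{ (power case)},\qquad g_e(\xi)=\ell^{-d}\phi_e(\ell\xi_1)\ \text{ (convex case)}.$$
If $u\in W^{1,p}(\Omega)$ equals constants $w^\pm$ on $B_e^\pm$, then $\operatorname{av}_{M_e}\ell\,\partial_1u=w^+-w^-$. By Jensen's inequality,
$$\int_{M_e}g_e(\nabla u)\,dx\ge\phi_e(w^+-w^-),\tag{9}$$
with equality if $u$ is affine on $M_e$. Let $K_v$ be the union of $Q_v$ and all cubes $B_e^\pm$ with $e^\pm=v$.

*Wires.* A *cap* is a nonempty set $S=\Omega\cap\{x_1>t\}$. If $u\in W_0^{1,p}(\Omega)$ and $\nabla u=0$ on $S$, then $u=0$ on $S$, because the zero extension of $u$ is constant on a half-space. Every compact subset of $\Omega$ is at positive distance from some cap.

In arbitrary dimension, choose a cap $S$ at positive distance from all the boxes. Let $O_v$ be the interior of $K_v$, with $S$ added when $v=0$, and put
$$W(u)=\sum_v\int_{O_v}|\nabla u|^pdx+\sum_v\iint_{O_v\times O_v}|u(x)-u(y)|^pdx\,dy.$$

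If $d\ge3$ and $\Omega$ is connected, we use a different choice. Removing finitely many disjoint closed boxes and finitely many segments leaves $\Omega$ connected. So we can successively choose pairwise disjoint polygonal paths in $\Omega$, one for each $B_e^\pm$. The path joins the centre of the face of $B_e^\pm$ opposite to $M_e$ to a point of $\partial Q_{e^\pm}$, and otherwise avoids all boxes. Next choose a cap $S$ at positive distance from the boxes and paths. Choose one more such path, from $\partial Q_0$ to a point of $S$.

Let $O_v$ be the union of the interior of $K_v$ and thin open neighbourhoods of the paths ending on $Q_v$, again with $S$ added when $v=0$. For $v\neq0$ this set is connected. The set $O_0$ is the union of $S$ and a connected open set meeting $S$. Put
$$W(u)=\sum_v\int_{O_v}|\nabla u|^pdx.$$

With either choice, the sets $\overline{O_v}$ are pairwise disjoint. Moreover, $W(u)=0$ forces $u$ to equal a constant $w(v)$ on each $O_v$, with $w(0)=0$. Define
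$$H_s(u)=\sum_e\int_{M_e}g_e(\nabla u)\,dx+\delta\int_\Omega|\nabla u|^pdx+sW(u).$$
This functional is of type (d). We choose first $\delta>0$ and then $s$.

*Proof of (R2).* Let $w$ be an optimal potential for $z$. Set $u=w(v)$ on $\overline{O_v}$, interpolate affinely on each $M_e$, and set $u=0$ outside $\Omega$. Any two sufficiently close points of this domain lie together in one box $B_e$, or in one $\overline{O_v}$, or in $\overline{O_0}\cup(\mathbb R^d\setminus\Omega)$. Hence $u$ is $CL$-Lipschitz, where $C$ depends only on the geometry.

Extend $u$ to $\mathbb R^d$ with the same Lipschitz constant, and truncate at $\pm|z|_\infty$. Then $u\in W^{1,p}_0(\Omega)$ and
$$H_s(u)\le E_N(z)+\delta(CL)^p|\Omega|.$$
For small $\delta$, (R2) therefore holds for every $s$.

*Proof of (R1).* Suppose that for a sequence $s\to\infty$ there are $u_s$ with $\|u_s\|_p\le L$ and $H_s(u_s)<E_N(Pu_s)-\varepsilon$. The right side is bounded. So a subsequence converges weakly in $W^{1,p}_0$ to some $u$, and $W(u)=0$. Let $w(v)$ be the value of $u$ on $O_v$. By (9) and weak lower semicontinuity,
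$$E_N(Pu)\le\mathcal E_N(w)\le\liminf H_s(u_s)\le E_N(Pu)-\varepsilon.$$
This contradiction proves (R1) for large $s$.

If the ground is isolated, omit $Q_0$, $S$ and $O_0$. The same proof then works in $W^{1,p}(\Omega)$. ∎

### Conclusion

Let $F$ satisfy (b). If $F(u)<\infty$, then $F(\Psi_r(u))\to F(u)$ as $r\to\infty$, by (2) and lower semicontinuity. Since $L^p\times\mathbb R$ is separable, there are $y_l\in L^\infty(\Omega)$ with $F(y_l)<\infty$ such that the pairs $(y_l,F(y_l))$ are dense in $\{(u,F(u)):F(u)<\infty\}$. We call such a sequence *dense in energy*.

Take the grids and networks of Proposition 4.1. Let $H_k$ be given by Lemma 4.2 with $L=k$ and $\varepsilon=1/k$.

If $u_k\rightharpoonup u$, then (R1), (7) and Proposition 4.1(1) give $\liminf H_k(u_k)\ge F(u)$.

For fixed $l$ and large $k$, let $u_k$ be given by (R2) with $z=P_ky_l$. Then $u_k=\Pi_ky_l$ outside a set whose measure tends to zero, and both functions are bounded by $\|y_l\|_\infty$. Hence $u_k\to y_l$, and $\limsup H_k(u_k)\le F(y_l)$. The Γ-limsup is lsc, so it is at most $F$ everywhere. This proves Theorem 1. ∎

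**Remark.** In [11], the maps $T$ are $1$-Lipschitz from $\ell^{q_1}$ to $\ell^{q_2}$, where $q_1\le p\le q_2$. The requirement is
$$\big\|\big(F(T_j(\mathbf u))^{1/p}\big)_j\big\|_{q_2}\le\big\|\big(F(u_i)^{1/p}\big)_i\big\|_{q_1}.$$
This holds for the power functionals in (c) by Minkowski's inequality, and it passes to Γ-limits. So for lsc functionals on $L^p(\Omega)$, the case $q_1=q_2=p$ implies all the others. The closure in the power case is exactly the class of closed $p$-energy forms with the generalized $p$-contraction property.

## 5. Proof of Theorem 2

The functional (3) is lsc. By Lemma 2.1, $\mathcal E$ satisfies (2) for smooth contractions, and so does the functional (3). Approximation and lower semicontinuity extend (2) to all contractions.

Conversely, let $F$ be lsc and Markovian. Take $(y_l)$ dense in energy, and take the networks $N_k$ of Proposition 4.1, with laws $c_e|t|^p$. Let $w_{k,l}$ be an optimal potential for $P_ky_l$. Choose $\rho_l>0$ with
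$$\rho_l\|y_l\|_\infty\le1,\qquad\rho_l^p\sup_kE_{N_k}(P_ky_l)\le2^{-l}.$$
Define $\iota(x)=(\rho_ly_l(x))_l$. For a vertex $v$ of $N_k$, define $\iota_k(v)=(\rho_lw_{k,l}(v))_l\in X$.

The space $Y=\{(b,\theta,s)\in X\times X\times[0,2]:b+s\theta\in X\}$ is compact and metrizable. For each edge of $N_k$ put $b_e=\iota_k(e^-)$ and $s_e=\|\iota_k(e^+)-b_e\|_{\ell^\infty}$. Choose $\theta_e\in X$ with $\iota_k(e^+)=b_e+s_e\theta_e$. The measures
$$\lambda_k=\sum_ec_es_e^p\,\delta_{(b_e,\theta_e,s_e)}$$
have mass at most $\sum_l\rho_l^pE_{N_k}(P_ky_l)\le1$. Along a subsequence they converge weakly\* to a measure $\lambda$ on $Y$.

For $w\in\mathcal C$, the function $\partial w(b,\theta,s)=\int_0^1\nabla w(b+ts\theta)\cdot\theta\,dt$ is continuous on $Y$. Hence
$$\mathcal E_{N_k}(w\circ\iota_k)=\int|\partial w|^pd\lambda_k\longrightarrow\int|\partial w|^pd\lambda=:\mathcal E(w).$$
This has the required form. Indeed, let $\sigma$ be the restriction of $\lambda$ to $\{s=0\}$, and let $\mu$ be the image of $s^{-p}\lambda|_{\{s>0\}}$ under $(b,\theta,s)\mapsto(b+s\theta,b)$.

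The potential $w\circ\iota_k$ vanishes at the ground. Its terminal values $z^k$ satisfy $I_kz^k=w((\rho_l\Pi_ky_l)_l)\to w\circ\iota$. By Proposition 4.1(1), $\mathcal E(w)\ge F(w\circ\iota)$. So the right side of (3) is at least $F$.

For $w(a)=a_l/\rho_l$ we have $w\circ\iota=y_l$, and $\mathcal E(w)\le F(y_l)$ by Proposition 4.1(2). Density in energy gives equality in (3). ∎

## 6. Proof of Theorem 3

### Part (a)

Assume first that $G$, extended by $+\infty$, is lsc on $L^p$. Take $(y_l)$ dense in energy for $D+G$, and apply Proposition 4.1 to $G$ and $(y_l)$.

Fix $k$, and choose distinct points $x_v\in\Omega$ for the vertices $v\ne0$ of $N_k$. For small $r>0$ let
$$U_v=B_r(x_v),\qquad U_0=\{x\in\Omega:x+r\mathbf e_1\notin\Omega\}.$$
The translates $U_0-jr\mathbf e_1$ with $0\le j\le\operatorname{diam}\Omega/r$ cover $\Omega$, so $|U_0|\ge cr$. For $u\in W_0^{1,p}(\Omega)$ extended by zero,
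$$\int_{U_0}|u|^pdx\le\|u-u(\cdot+r\mathbf e_1)\|_p^p\le r^pD(u).$$
Therefore
$$\operatorname{av}_{U_0}|u|^p\le C(\Omega)\,r^{p-1}D(u).\tag{10}$$
Define
$$J_{k,r}(u)=\sum_ec_e\operatorname{av}_{U_{e^+}\times U_{e^-}}|u(x)-u(x')|^p+k\sum_{i=1}^n\int_{C_i}\operatorname{av}_{x'\in U_i}|u(x)-u(x')|^p\,dx.$$
This equals $J_a$ for a bounded kernel $a$.

Since $1<p\le d$, there are logarithmic cut-offs $0\le\chi_{v,r}\le1$ that equal $1$ on $U_v$, vanish outside $B_{\sqrt r}(x_v)$, and satisfy $\|\nabla\chi_{v,r}\|_p\to0$ as $r\to0$. Let $w$ be an optimal potential for $P_ky_l$, and put
$$u_r=y_l+\sum_{v\ne0}\chi_{v,r}\,(w(v)-y_l).$$
As $y_l$ is bounded, $u_r\to y_l$ in $W^{1,p}_0$. For small $r$ we have $u_r=w(v)$ on $U_v$ for $v\neq0$, and $u_r=y_l$ on $U_0$. By (10),
$$J_{k,r}(u_r)\to E_{N_k}(P_ky_l)+k\|y_l-\Pi_ky_l\|_p^p\qquad(r\to0).$$
Choose $r_k<1/k$ so that both convergences hold within $1/k$ for all $l\le k$. Then the Γ-limsup of $D+J_{k,r_k}$ is at most $D+G$ at each $y_l$, and hence everywhere.

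For the lower bound, let $u_k\to u$ with bounded energies, passing to a subsequence if necessary. Put $z^k_i=\operatorname{av}_{U_i}u_k$ and $t_k=\operatorname{av}_{U_0}u_k$. Jensen's inequality gives
$$J_{k,r_k}(u_k)\ge E_{N_k}(z^k-t_k\mathbf 1)+k\|u_k-I_kz^k\|_p^p.$$
By (10), $t_k\to0$, and so $I_k(z^k-t_k\mathbf1)\to u$. Proposition 4.1(1) and the lower semicontinuity of $D$ give the liminf inequality.

A general $G$ is convex, hence weakly lsc on $W_0^{1,p}$. So $G+\epsilon D$ is lsc on $L^p$, and $(1+\epsilon)D+G$ is a limit of the required kind. These functionals decrease to the lsc functional $D+G$ as $\epsilon\downarrow0$, and so Γ-converge to it. Γ-convergence is metrizable on lsc functionals bounded below by the coercive functional $D$ [9, Chapter 10]. A diagonal argument finishes the proof.

### Part (b)

Write $F_k=D+J_{a_k}$. The next lemma uses a truncation argument in the spirit of Boccardo and Murat [2].

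**Lemma 6.1.** Assume (4). If $F(u)<\infty$ and $(u_k)$ is a recovery sequence for $u$, then $\nabla u_k\to\nabla u$ in measure.

*Proof.* Write $\langle\xi\rangle=|\xi|^{p-2}\xi$ and $[u]=u(x)-u(y)$, and put
$$B_k(u,w)=\int\langle\nabla u\rangle\cdot\nabla w\,dx+\iint a_k\langle[u]\rangle[w]\,dx\,dy.$$

*Step 1.* If $w_k\to0$ in $L^p$ and $F_k(w_k)$ is bounded, then $B_k(u_k,w_k)\to0$. Indeed, for $|t|\le1$,
$$F_k(u_k+tw_k)\le F_k(u_k)+pt\,B_k(u_k,w_k)+C|t|^{\min(p,2)}.$$
The left side has liminf at least $F(u)=\lim F_k(u_k)$. Divide by $|t|$ and let $t\to0$ from both sides. The same argument applies to every recovery sequence with finite limit energy.

*Step 2.* Choose $\eta>0$ with $|\{u\in(2\mathbb Z+1)\eta\}|=0$. This excludes only countably many $\eta$. Let $\Lambda_j=((2j-1)\eta,(2j+1)\eta)$, and let $\vartheta$ be the continuous zigzag function with $\vartheta(t)=(-1)^j(t-2j\eta)$ on $\Lambda_j$. For $v=\vartheta(u)$, condition (4) gives
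$$F(v)\le D(u)+M\eta^p.\tag{11}$$
Let $(v_k)$ be a recovery sequence for $v$. We claim that
$$\nabla u_k-\vartheta'(u)\nabla v_k\to0\quad\text{in measure}.\tag{12}$$

Fix $j$ and $\delta>0$. Put $\tilde v_k=(-1)^jv_k$, which is a recovery sequence for $(-1)^jv$, and set
$$q_k=u_k-2j\eta-\tilde v_k,\qquad\zeta(t)=\operatorname{dist}(t,\mathbb R\setminus\Lambda_j),\qquad w_k=\zeta(u_k)\Psi_\delta(q_k).$$
Then $w_k$ is a fixed Lipschitz function of $(u_k,v_k)$ that vanishes at $(0,0)$. So $w_k\in W_0^{1,p}$ and $F_k(w_k)$ is bounded. Also $w_k\to0$ in $L^p$, since $q_k\to0$ on $\{u\in\Lambda_j\}$. By Step 1,
$$B_k(u_k,w_k)-B_k(\tilde v_k,w_k)\to0.$$
Expand this expression using
$$\nabla w_k=\zeta(u_k)1_{\{|q_k|<\delta\}}\nabla q_k+\Psi_\delta(q_k)\nabla\zeta(u_k),$$
$$[w_k]=\zeta(u_k(x))\,[\Psi_\delta(q_k)]+\Psi_\delta(q_k(y))\,[\zeta(u_k)].$$
By Hölder's inequality, the second terms contribute at most $C\delta$ in absolute value, with $C$ independent of $k$ and $\delta$. The first non-local term contributes a nonnegative amount, because $\langle[u_k]\rangle-\langle[\tilde v_k]\rangle$ has the sign of $[q_k]$ and $\Psi_\delta$ is nondecreasing. Hence
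$$\limsup_k\int_{\{|q_k|<\delta\}}\zeta(u_k)\,\kappa_k\,dx\le C\delta,\qquad \kappa_k:=\big(\langle\nabla u_k\rangle-\langle\nabla\tilde v_k\rangle\big)\cdot(\nabla u_k-\nabla\tilde v_k)\ge0.$$

On $\{u\in\Lambda_j\}$ we have $q_k\to0$ and $\zeta(u_k)\to\zeta(u)>0$ in measure. Since $\delta$ is arbitrary, Chebyshev's inequality gives $\kappa_k\to0$ in measure on this set. The map $\langle\cdot\rangle$ is continuous and strictly monotone, and the gradients are bounded in $L^p$. So $\nabla u_k-\nabla\tilde v_k\to0$ in measure there. The sets $\{u\in\Lambda_j\}$ cover $\Omega$ up to a null set, which proves (12).

*Step 3.* The fields $\xi_k=\vartheta'(u)\nabla v_k$ converge weakly in $L^p$ to $\vartheta'(u)\nabla v=\nabla u$. By (11), $\limsup\|\xi_k\|_p^p\le\|\nabla u\|_p^p+M\eta^p$. By uniform convexity of $L^p$, the quantity $\limsup_k\|\xi_k-\nabla u\|_p$ tends to $0$ with $\eta$. Together with (12), this proves the lemma. ∎

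The functional $G=F-D$ is nonnegative and lsc for the norm of $W^{1,p}_0$. Let $T$ be a smooth contraction. Let $\mathbf u=(u_1,\dots,u_m)$ have finite energies, and let $\mathbf u^k$ consist of recovery sequences. By Lemma 2.1,
$$\mathfrak d(\mathbf u):=\sum_i|\nabla u_i|^p-\sum_j|\nabla T_j(\mathbf u)|^p\ge0,$$
and likewise $\mathfrak d(\mathbf u^k)\geq0$. Since $J_{a_k}$ is Markovian,
$$\sum_jF_k(T_j(\mathbf u^k))+\int\mathfrak d(\mathbf u^k)\,dx\le\sum_iF_k(u^k_i).$$
By Lemma 6.1, $\mathfrak d(\mathbf u^k)\to\mathfrak d(\mathbf u)$ in measure. Fatou's lemma gives
$$\sum_jF(T_j(\mathbf u))+\int\mathfrak d(\mathbf u)\,dx\le\sum_iF(u_i),$$
which is (2) for $G$.

In particular $G$ is convex, hence weakly lsc. For a general contraction, $T^\epsilon(\mathbf u)\rightharpoonup T(\mathbf u)$ in $W_0^{1,p}$, and (2) follows. ∎

## 7. Proof of Theorem 4

### Part (a)

For a norm $\|\cdot\|$ on $\mathbb R^n$, let $F(u)=\int_{(0,1)^n}\|\nabla u\|^pdx$ on $W^{1,p}((0,1)^n)$. This functional is lsc on $L^p$. It satisfies (2) for all contractions with $m$ inputs if and only if
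$$\sum_j\Big\|\sum_{i=1}^mA_{ji}\xi_i\Big\|^p\le\|A\|^p_{\ell^p\to\ell^p}\sum_{i=1}^m\|\xi_i\|^p\qquad\text{for all matrices }A\text{ and all }\xi_i\in\mathbb R^n.\tag{13}$$
One direction is Lemma 2.1(2). For the other, take $T$ and the $u_i$ linear.

We construct a norm that satisfies (13) for the given $m\ge3$, and hence for smaller $m$, but not for all $m$. This suffices, because an isomorphism of normalized measure spaces transfers $F$ to $L^p(\Omega)$, where Theorem 1 applies. An analogous phenomenon for subspaces of $L^p$ is due to Neyman [16].

*Step 1: a family of norms.* Fix a smooth even $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $[-0.9,0.9]$ and $\chi(1)=1$. For $n\ge m$ and unit vectors $e_1,\dots,e_L\in\mathbb R^n$ with $|e_j\cdot e_{j'}|\le\frac12$ for $j\ne j'$, put
$$\|\xi\|^p=|\xi|^p\Big(1+\varepsilon\sum_{j=1}^L\chi\big(e_j\cdot\xi/|\xi|\big)\Big).\tag{14}$$
We claim that for some $\varepsilon=\varepsilon(m,p)>0$, independent of $n$ and $L$, this is a norm satisfying (13).

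Since $|e_j\pm e_{j'}|\le\sqrt3<1.8$, the summands have disjoint supports on the sphere. So on every $m$-dimensional subspace $Y$, identified isometrically with Euclidean $\mathbb R^m$, the function (14) tends to $1$ in $C^\infty(S^{m-1})$ as $\varepsilon\to0$. The convergence is uniform in $n$, $L$, the $e_j$ and $Y$. For small $\varepsilon$ the Hessian is positive definite away from $0$, so (14) defines a norm. By the inverse function theorem applied to the Legendre transform, the dual norm of $Y$ also tends to $1$ in $C^\infty(S^{m-1})$, with the same uniformity.

We use the following classical fact [17]. For $1<q<2$, the cosine transform
$$\varrho\mapsto\int_{S^{m-1}}|\xi\cdot\theta|^q\varrho(\theta)\,d\theta$$
is a topological automorphism of the space of smooth even functions on $S^{m-1}$. It maps positive constants to positive constants. So every even function close to $1$ in $C^\infty$ is the transform of a positive $\varrho$.

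Hence, for small $\varepsilon$, the space $Y$ embeds isometrically in an $L^p$ space if $p<2$, and $Y^*$ embeds isometrically in an $L^{p'}$ space if $p>2$. In the first case, (13) holds in $Y$ by Fubini's theorem. In the second it follows by applying the same argument to the transpose of $A$ and dualizing. Any $m$ vectors lie in some $Y$, so the claim holds.

Fix this $\varepsilon$. Choose $\delta\in(0,1)$ so that $\gamma=(1+\delta)^2/(1-\delta)$ satisfies $\gamma^p<1+\varepsilon$.

*Step 2: an operator of bounded degree.* On $L^p(\{\pm1\}^{\mathbb N})$, let $W_j$ be the projection onto Walsh degree $j$. Let $S_t$ be the noise semigroup, which acts as $e^{-jt}$ in degree $j$. Bonami's inequality [3] and duality give $\|W_j\|\le C_p^j$. So $S_t$ lies in the norm-closed span of the $W_j$ for large $t$.

Symmetric Markov semigroups are analytic on $L^p$ for $1<p<\infty$ [19, Chapter III]. Thus $t\mapsto S_t$ is analytic in operator norm on $(0,\infty)$. By the Hahn–Banach theorem and the identity theorem, $S_t$ lies in that closed span for every $t>0$.

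Approximate $S_t$ for small $t$, and divide by the coefficient of $W_1$. This gives
$$U=\sum_{j\le K}c_jW_j,\qquad c_1=1,\qquad\|U\|\le1+\delta.$$
The operator $U$ acts on $L^p(\{\pm1\}^n)$ with the same bound for every $n$.

*Step 3: sampling.* Let $\mathcal P$ be the space of polynomials of degree at most $K$ on $\{\pm1\}^n$, and let $\kappa=\dim\mathcal P\le(n+1)^K$. Then $\|\varphi\|_\infty\le\kappa\|\varphi\|_p$ on $\mathcal P$. Choose $L=\lceil n\kappa^{2p+1}\rceil$ independent uniform points $x^1,\dots,x^L\in\{\pm1\}^n$. For $\varphi\in\mathcal P$ with $\|\varphi\|_p=1$, Hoeffding's inequality gives
$$\mathbb P\Big(\frac1L\sum_j|\varphi(x^j)|^p>1+\delta\Big)\le e^{-2\delta^2n\kappa}.$$
The unit sphere of $\mathcal P$ has a $\delta$-net with at most $(3/\delta)^\kappa$ points. Also $\mathbb P(|x^j\cdot x^{j'}|>n/2)\le2e^{-n/8}$ for $j\neq j'$, and $L$ grows polynomially in $n$. So for large $n$ we can fix the points so that $|x^j\cdot x^{j'}|\le n/2$ for $j\ne j'$, and
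$$\Big(\frac1L\sum_j|\varphi(x^j)|^p\Big)^{1/p}\le\frac{1+\delta}{1-\delta}\|\varphi\|_p\qquad\text{for all }\varphi\in\mathcal P.$$

The linear map $\varphi\mapsto((U\varphi)(x^j))_j$ therefore has norm at most $\gamma$ between the $L^p$ spaces of the uniform probability measures on $\{\pm1\}^n$ and $\{1,\dots,L\}$. Applied coordinatewise, it sends the function $x\mapsto x$ to $(x^j)_j$. So any norm satisfying (13) for all $m$ obeys
$$\frac1L\sum_j\|x^j\|^p\le\gamma^p\,2^{-n}\sum_{x\in\{\pm1\}^n}\|x\|^p.\tag{15}$$

Take the norm (14) with $e_j=x^j/\sqrt n$. The left side of (15) equals $(1+\varepsilon)n^{p/2}$. By Hoeffding's inequality, the right side is at most $\gamma^pn^{p/2}(1+2\varepsilon Le^{-0.4n})$. So (15) fails for large $n$. ∎

By Kwapień's theorem [12], a norm satisfies (13) for all $m$ exactly when the normed space is isometric to a subspace of a quotient of an $L^p$ space. The equivalence between (2) and (13) holds on any bounded open set. So Theorem 1 also gives the following.

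**Corollary.** Let $d\ge3$, let $\Omega$ be connected, and let $\|\cdot\|$ be a norm on $\mathbb R^d$. The functional $\int_\Omega\|\nabla u\|^pdx$ on $W^{1,p}(\Omega)$ is a Γ-limit of isotropic energies $\int_\Omega b_k|\nabla u|^pdx$ if and only if $(\mathbb R^d,\|\cdot\|)$ is isometric to a subspace of a quotient of an $L^p$ space.

### Part (b)

Define a map $\tau$ on the subsets of $\{1,\dots,5\}$. It fixes the empty set and the full set, and otherwise acts as follows.

| Size | Special values | All other sets of that size |
|---|---|---|
| 1 | $2\mapsto2,\quad 4\mapsto2$ | $\mapsto1$ |
| 2 | $13\mapsto13,\quad 24\mapsto23$ | $\mapsto12$ |
| 3 | $125\mapsto124,\quad 345\mapsto125$ | $\mapsto123$ |
| 4 | $1345\mapsto1235,\quad 2345\mapsto1235$ | $\mapsto1234$ |

This map preserves inclusion and cardinality. For $z\in\mathbb R^5$ put $T_j(z)=\max_{S:\,j\in\tau(S)}\min_{i\in S}z_i$, so that $\{j:T_j(z)>t\}=\tau(\{i:z_i>t\})$. The map $T$ is Lipschitz. On each region where the coordinates have a fixed strict order, it is a permutation of the coordinates. So $T$ is a contraction.

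Partition $\Omega$ into four sets $a,b,c,d$ of positive measure, and denote unions by juxtaposition. The map $T$ sends $(1_{ac},1_{ad},1_{bc},1_{bd},1_{ab})$ to $(1_{abc},1_{abd},1_{cd},1_a,1_b)$. Hence every Markovian $F$ satisfies Ingleton's inequality
$$\begin{aligned}&F(1_{abc})+F(1_{abd})+F(1_{cd})+F(1_a)+F(1_b)\\&\qquad\le F(1_{ac})+F(1_{ad})+F(1_{bc})+F(1_{bd})+F(1_{ab}).\end{aligned}\tag{16}$$

Define $\rho$ on the subsets of $\{a,b,c,d\}$ to be $0$ on the empty set, $2$ on singletons, $3$ on pairs other than $cd$, and $4$ on all remaining sets. It is nondecreasing and submodular. By Lovász's theorem [13], the function
$$E(z)=\int_0^\infty\rho(\{z>t\})\,dt,\qquad z\in\mathbb R^4,$$
is convex. For $\alpha\ge0$,
$$E\big(z\wedge(z'+\alpha)\big)+E\big((z-\alpha)\vee z'\big)\le E(z)+E(z').$$
To see this, apply submodularity to $\{z>t\}$ and $\{z'>t-\alpha\}$ for $t>\alpha$, and monotonicity for $0<t<\alpha$.

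Averaging the two pairs shows that $E(z)+E(z')$ does not increase under the orthogonal projection onto $\{z-z'\le\alpha\}$. By symmetry and composition, the same holds for the projection onto $\{|z-z'|\le\alpha\}$. These inequalities, for $\{z\le z'\}$ and for $\{|z-z'|\le\alpha\}$, are the ones that define nonlinear Dirichlet forms in [7].

Let $F_0=E$ on functions that are constant on each of $a,b,c,d$, and $F_0=+\infty$ elsewhere. For $F_0$, the left side of (16) is $16$ and the right side is $15$.

The regularizations $F_0^k$ defined by (8) are finite, continuous and convex. They inherit the projection inequalities, since the projections are contractions. They increase to $F_0$, so they violate (16) for large $k$. By Theorem 1, such an $F_0^k$ is not a Γ-limit of functionals (1). ∎

## 8. Further comments

Theorem 3.1 solves, up to approximation, the synthesis problem for networks of monotone nonlinear resistors. Such networks go back to Minty [14], and the problem is raised in [18].

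The approximations in Theorem 1 have unbounded contrast in general. We have not determined the closure under a prescribed bound on the contrast or on $\|a_k\|_{L^1}$, nor the closure of purely local energies when $d=2$.
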